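\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Explicit Worst-Case Point Sets for the\\ Johnson--Lindenstrauss Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean dimension reduction asks for the least dimension in which $n$ points of $\R^d$ can be represented with relative error $\eps$ on all squared distances. The worst case has order $\min\{d,n,\eps^{-2}\log(2+\eps^2n)\}$, but the known proofs of the lower bound are counting arguments that do not identify a hard set. The best bound for a specific set, due to Levenshtein and Alon, loses a factor of up to $\log(1/\eps)$. We remove this loss: for all $n$, $d$ and $\eps$, we construct in deterministic polynomial time a set that attains the worst case up to an absolute constant, against arbitrary nonlinear embeddings. For $d\ge n$, it consists of orthogonal copies of the set of directions of short integer vectors. The main tool is a linearization theorem for approximate isometries, with no loss in the dimension, on a subspace of proportional dimension.
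\end{abstract}

\section{Introduction}

Dimension reduction is a basic step in nearest neighbor search and in randomized linear algebra; see, e.g.,~\cite{IM98,W14}. Given a finite set $X\subset\R^d$ and $0<\eps\le1/2$, an \emph{$\eps$-embedding} of $X$ is a map $f:X\to\R^m$, not necessarily linear, with
\begin{equation}\label{jl}
(1-\eps)|x-y|^2\le|f(x)-f(y)|^2\le(1+\eps)|x-y|^2\quad\text{for all }x,y\in X,
\end{equation}
where $|\cdot|$ is the Euclidean norm. The Johnson--Lindenstrauss (JL) lemma~\cite{JL84} provides such a map with $m=O(\eps^{-2}\log n)$ for every set of $n$ points. It is now known~\cite{LN17,AK17,J26} that the dimension needed for the worst set is, up to absolute constants,
\begin{equation}\label{mu}
\mu(n,d,\eps)=\min\big\{d,\;n,\;\eps^{-2}\log(2+\eps^2n)\big\}.
\end{equation}
This paper is about exhibiting a worst set.

\begin{problem}\label{prob} (Explicit hard set)

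\noindent Given: Integers $n,d\ge2$ and a number $0<\eps\le1/2$.

\noindent Task: Construct, deterministically and in time polynomial in $n$ and $d$, a set of at most $n$ points of $\R^d$ all of whose $\eps$-embeddings have dimension $\Omega(\mu(n,d,\eps))$.
\end{problem}

Throughout, implied constants and the positive constants $c_0,c_1,\dots$, $C_0,C_1,\dots$ are absolute. In particular, they do not depend on $\eps$.

\subsection{Earlier lower bounds}

The classical candidate for a hard set is an orthonormal basis together with the origin. For $\eps\ge n^{-1/2}$, it requires dimension
\begin{equation}\label{alon}
m=\Omega\Big(\frac{\log n}{\eps^2\log(1/\eps)}\Big),
\end{equation}
as shown by Levenshtein~\cite{L83} and Alon~\cite{A03}; this also follows from the inequalities of Welch~\cite{W74}. Removing the factor $\log(1/\eps)$ for this set when $n$ is large would show that the Gilbert--Varshamov bound for $\eps$-balanced binary codes has the right order, a long-standing question of coding theory. For smaller $n$, the factor cannot be removed at all~\cite{AGHP92,LN17}. Here is a standard instance of this phenomenon, which we use again in Section~\ref{secalg}.

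\begin{example}\label{exgauss}
Let $q$ be an odd prime. The $q^2$ unit vectors
\[
q^{-1/2}\big(e^{2\pi i(\alpha t^2+\beta t)/q}\big)_{t\in\mathbb{Z}_q}\in\mathbb{C}^q\cong\R^{2q},\qquad\alpha,\beta\in\mathbb{Z}_q,
\]
have pairwise inner products at most $\eps=q^{-1/2}$ in absolute value, by the evaluation of Gauss sums. Hence $\eps^{-4}$ orthonormal vectors have an $\eps$-embedding in dimension $2\eps^{-2}$, whereas~\eqref{mu} has order $\eps^{-2}\log(1/\eps)$.
\end{example}

Larsen and Nelson first removed the logarithmic loss for linear maps~\cite{LN16}, using a random set, and then for all maps~\cite{LN17}. Alon and Klartag~\cite{AK17} gave a second proof and extended it to the whole range of the parameters. The matching upper bound for very small $\eps$ was proved recently by Jain~\cite{J26}.

The lower bounds of~\cite{LN17,AK17} are encoding arguments. They consider exponentially many configurations and show that, if all of them had low-dimensional embeddings, then there would be too few descriptions to tell them apart. This does not say which configurations are hard, and the union of all of them has far too many points. We are not aware of any bound better than~\eqref{alon} for a specific set.

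The question can also be phrased in terms of matrices. Write $\|M\|_\infty=\max_{i,j}|M_{ij}|$. By the JL lemma, every $n$-by-$n$ correlation matrix is within $\eps$, in this norm, of a positive semidefinite matrix of rank $O(\eps^{-2}\log n)$. Estimates of this kind underlie the bounds on approximate rank in~\cite{ALSV13,UT19}. One would like to write down a correlation matrix for which this rank is necessary.

\subsection{Contributions and outline}

We solve Problem~\ref{prob} for all values of the parameters. The basic set is
\begin{equation}\label{defX}
X(k,B)=\{0\}\cup\{e_b\otimes u:\ 1\le b\le B,\ u\in U_k\}\subset\R^B\otimes\R^k,
\end{equation}
where $e_1,\dots,e_B$ is the standard basis of $\R^B$ and
\[
U_k=\big\{z/|z|:\ z\in\mathbb{Z}^k,\ 0<|z|^2\le4k\big\}.
\]
For $B=\lceil6^k/\eps^2\rceil$, it has at most $100^k/\eps^2$ points and requires dimension $\Omega(k/\eps^2)$ (Corollary~\ref{cormain}).

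For a linear embedding, this is essentially the trace bound for packings of subspaces~\cite{W74,CHS96}. Our work consists in reducing the general case to it without losing any factor that grows with $k$ or $1/\eps$. In Section~\ref{seclin}, we study a single copy of $U_k$. We find a subspace of dimension at least $k/2$ such that the nonlinear part of the embedding is small on average over each of its subspaces (Theorem~\ref{thmlin}). In Section~\ref{seclow}, we use the large number of copies to show that, for most pairs of copies, the nonlinear parts cannot hide a correlation between the linear parts. This gives the lower bound in its matrix form (Theorem~\ref{thmgram}). In Section~\ref{secalg}, we bring the ambient dimension down to any prescribed $d$ (Theorem~\ref{thmall}).

\section{Linearization of approximate isometries}\label{seclin}

Let $g$ be a standard Gaussian vector in $\R^k$, let $\gamma$ be its law, and let $g_E$ be its orthogonal projection onto a subspace $E$. For a random vector $Z$, we put $\|Z\|_2=(\Ex|Z|^2)^{1/2}$.

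\begin{definition}
Let $0<\delta\le1$. A continuous map $F:\R^k\to\R^m$ is a \emph{$\delta$-isometry} if
\[
F(tx)=tF(x)\quad\text{and}\quad|\ip{F(x)}{F(y)}-\ip xy|\le\delta|x||y|
\]
for all $t\in\R$ and $x,y\in\R^k$. Its \emph{linear part} is the matrix $\Phi=\Ex[F(g)g^T]$, and its \emph{remainder} is the map $h(x)=F(x)-\Phi x$.
\end{definition}

By expanding the square, we see that a $\delta$-isometry nearly respects linear relations:
\begin{equation}\label{rel}
\sum_ix_i=0\quad\Longrightarrow\quad\Big|\sum_iF(x_i)\Big|\le\sqrt\delta\,\sum_i|x_i|.
\end{equation}
In particular,
\begin{equation}\label{add}
|h(x+y)-h(x)-h(y)|\le2\sqrt\delta\,(|x|+|y|).
\end{equation}

\begin{remark}
It would be convenient to replace $F$ by a linear map with uniform error $O(\sqrt\delta)$ on the unit sphere. Inequality~\eqref{add} does not allow this: the examples of Kalton and Peck~\cite{KP79} satisfy it and lie at distance of order $\sqrt\delta\log k$ from all linear maps. We therefore work with averages.
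\end{remark}

The first lemma is the Hermite analysis of a linearity test in Gaussian space; compare~\cite{KM13}.

\begin{lemma}\label{lemgauss}
The remainder of a $\delta$-isometry satisfies $\|h(g)\|_2\le5\sqrt{\delta k}$.
\end{lemma}
\begin{proof}
Write $F=\sum_rF_r$ in $L^2(\gamma)$, where $F_r$ is the component of Hermite degree $r$. Then $F_1(x)=\Phi x$, and only odd degrees occur because $F$ is odd. Let $g'$ be an independent copy of $g$, and put
\[
w=\frac{g+g'}{\sqrt2},\qquad D=F(w)-\frac{F(g)+F(g')}{\sqrt2}.
\]
By~\eqref{rel}, $\|D\|_2\le(1+\sqrt2)\sqrt{\delta k}$. Since
$\Ex[F_r(g)\mid w]=\Ex[F_r(g')\mid w]=2^{-r/2}F_r(w)$, we have
\[
\Ex[D\mid w]=\sum_{r\ge3}\big(1-2^{(1-r)/2}\big)F_r(w).
\]
The terms are orthogonal and their coefficients are at least $1/2$. Therefore $\|h(g)\|_2\le2\|D\|_2\le5\sqrt{\delta k}$.
\end{proof}

Next, we show that mutually orthogonal subspaces have to share this error. The proof is a mean-square version of the dyadic summation used for quasi-linear maps~\cite{K78}.

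\begin{lemma}\label{lemtree}
Let $r\ge1$ be an integer, and let $E_1,\dots,E_L$ be mutually orthogonal subspaces of $\R^k$ with $L<2^r$. The remainder of a $\delta$-isometry satisfies
\[
\sum_{i=1}^L\|h(g_{E_i})\|_2^2\le(5+3r)^2\,\delta k.
\]
\end{lemma}
\begin{proof}
Add the orthogonal complement of $E_1\oplus\dots\oplus E_L$ and, if necessary, copies of $\{0\}$, so as to obtain $2^r$ subspaces. Place them at the leaves of a complete binary tree, and label each inner node with the sum of the subspaces at its two children. Let $S_l$ be the sum of $h(g_E)$ over the labels $E$ of the nodes at depth $l$. Thus $S_0=h(g)$.

The difference $S_l-S_{l+1}$ is a sum of terms
\[
h(g_{E'}+g_{E''})-h(g_{E'})-h(g_{E''}),
\]
one for each node $E=E'\oplus E''$ at depth $l$. These terms are independent, and they have mean zero because $h$ is odd. By~\eqref{add}, the second moment of each is at most $8\delta\dim E$. It follows that $\|S_l-S_{l+1}\|_2\le\sqrt{8\delta k}$, and Lemma~\ref{lemgauss} gives $\|S_r\|_2\le(5+3r)\sqrt{\delta k}$. The terms of $S_r$ are also independent with mean zero, so $\|S_r\|_2^2$ is the sum of their second moments.
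\end{proof}

\begin{theorem}\label{thmlin}
There is an absolute constant $K$ with the following property. For every $\delta$-isometry $F:\R^k\to\R^m$, there is a subspace $V\subset\R^k$ with $\dim V\ge k/2$ such that
\begin{equation}\label{good}
\|h(g_E)\|_2^2\le K\delta\,j\,(k/j)^{1/4}
\end{equation}
for every $j\ge1$ and every subspace $E\subset V$ of dimension $j$.
\end{theorem}
\begin{proof}
Let $K=2\sum_{r\ge1}(5+3r)^2\,2^{(1-r)/4}$. Take a maximal family of mutually orthogonal nonzero subspaces that violate~\eqref{good}, and let $V$ be the orthogonal complement of their sum. By maximality, \eqref{good} holds inside $V$.

For $r\ge1$, consider the members of the family whose dimension lies in $(2^{-r}k,\,2^{1-r}k]$, and let $d_r$ be the sum of their dimensions. There are fewer than $2^r$ of them, so Lemma~\ref{lemtree} yields
\[
K\delta\,d_r\,2^{(r-1)/4}\le(5+3r)^2\,\delta k.
\]
Summing over $r$, we obtain $k-\dim V=\sum_rd_r\le k/2$.
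\end{proof}

\section{Lower bound for the set $X(k,B)$}\label{seclow}

We refer to the $B$ copies of $U_k$ in~\eqref{defX} as \emph{blocks}. Let $G(k,B)$ be the Gram matrix of the nonzero points of $X(k,B)$. It is a block diagonal correlation matrix. We first pass from an approximation of this matrix to a family of approximate isometries.

\begin{lemma}\label{lemext}
Let $0<\eta\le1/4$ and $\delta=4\eta$. Suppose that a positive semidefinite matrix $H$ of rank $m$ satisfies $\|H-G(k,B)\|_\infty\le\eta$. Then there are $\delta$-isometries $F_1,\dots,F_B:\R^k\to\R^m$ such that
\begin{equation}\label{cross}
|\ip{F_b(x)}{F_c(y)}|\le\delta|x||y|\quad\text{for all $b\ne c$ and all $x,y\in\R^k$}.
\end{equation}
\end{lemma}
\begin{proof}
Write $H$ as the Gram matrix of vectors $v_{b,u}\in\R^m$, indexed by $1\le b\le B$ and $u\in U_k$. For $x\ne0$, round each coordinate of $\sqrt k\,x/|x|$ independently to an adjacent integer, in such a way that its expectation is unchanged. The resulting random vector $z\in\mathbb{Z}^k$ satisfies $|z|\le2\sqrt k$. Put $p_u(0)=0$ and
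\[
p_u(x)=\frac{|x|}{\sqrt k}\,\Ex\big[\,|z|\,\mathbf{1}\{z=|z|u\}\big],\qquad
\alpha_u(x)=\frac{p_u(x)-p_u(-x)}2.
\]
The functions $\alpha_u$ are continuous, and for all $t\in\R$ and $x\in\R^k$,
\[
\alpha_u(tx)=t\alpha_u(x),\qquad\sum_u\alpha_u(x)\,u=x,\qquad\sum_u|\alpha_u(x)|\le2|x|.
\]
By bilinearity, the maps $F_b(x)=\sum_u\alpha_u(x)\,v_{b,u}$ have the required properties.
\end{proof}

In Lemmas~\ref{lemfew}--\ref{lemall}, we fix $\delta$-isometries $F_1,\dots,F_B$ satisfying~\eqref{cross}, with linear parts $\Phi_b$ and remainders $h_b$. Let $V_b$ be the subspace given by Theorem~\ref{thmlin} for $F_b$, let $P_b$ be the orthogonal projector onto it, and put $\Psi_b=\Phi_bP_b$.

On the unit sphere, a remainder can have size $\sqrt\delta$, which is much larger than the precision $\delta$ of~\eqref{cross}. We recover the missing factor $\sqrt\delta$ from the fact that any given vector is almost orthogonal to most blocks.

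\begin{definition}
A vector $v\in\R^m$ is \emph{aligned} with block $c$ if
\[
|\ip v{F_c(y)}|>2\sqrt\delta\,|v||y|\quad\text{for some }y\in\R^k.
\]
Let $A_{b,c}$ be the (open) set of all $x\in\R^k$ such that $h_b(x)$ is aligned with block $c$. An ordered pair $(b,c)$ with $b\ne c$ is \emph{regular} if $\gamma(A_{b,c})$ and $\gamma(A_{c,b})$ are both at most $e^{-k}/1024$, and \emph{irregular} otherwise.
\end{definition}

\begin{lemma}\label{lemfew}
There are at most $2048\,Be^k/\delta$ irregular pairs.
\end{lemma}
\begin{proof}
Suppose that $v$ is aligned with $L\ge1$ blocks, so that $v\neq0$. For each such block $c$, choose a unit vector $y_c$ with $\ip v{F_c(y_c)}>2\sqrt\delta\,|v|$. Then
\[
4\delta L^2<\Big|\sum_cF_c(y_c)\Big|^2\le L+\delta L^2,
\]
and therefore $L\le1/\delta$. Taking $v=h_b(g)$ and averaging over $g$, we get $\sum_c\gamma(A_{b,c})\le1/\delta$ for each $b$. Hence, for each $b$, at most $1024\,e^k/\delta$ indices $c$ have $\gamma(A_{b,c})>e^{-k}/1024$. Each of them accounts for at most two irregular pairs.
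\end{proof}

The threshold in the definition is exponentially small so that it survives a translation of the Gaussian measure by a vector of length $\sqrt k$. This turns regularity into a bound at \emph{every} pair of points. Put
\[
N_b(a)=\sqrt\delta\,|a|+|h_b(a)|.
\]

\begin{lemma}\label{lempoint}
If $(b,c)$ is regular, then
\[
|\ip{\Phi_ba}{\Phi_ca'}|\le C_0\,N_b(a)\,N_c(a')\quad\text{for all }a,a'\in\R^k.
\]
\end{lemma}
\begin{proof}
By homogeneity, we may assume that $|a|=|a'|=\sqrt k$ and that $\ip{\Phi_ba}{\Phi_ca'}\ge0$. Let $x=a+g$ and $y=a'+g'$, where $g$ and $g'$ are independent standard Gaussian vectors. The average of $\ip{\Phi_bx}{\Phi_cy}$ over the four sign changes $(\pm g,\pm g')$ equals $\ip{\Phi_ba}{\Phi_ca'}$. Consequently,
\begin{equation}\label{quarter}
\ip{\Phi_bx}{\Phi_cy}\ge\ip{\Phi_ba}{\Phi_ca'}
\end{equation}
holds with probability at least $1/4$.

By the Cauchy--Schwarz inequality,
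\[
\Pr[x\in A_{b,c}]=\Ex\big[\mathbf{1}_{A_{b,c}}(g)\,e^{\ip ag-k/2}\big]\le\big(\gamma(A_{b,c})\,e^k\big)^{1/2}\le\frac1{32},
\]
and likewise $\Pr[y\in A_{c,b}]\le1/32$. By Markov's inequality and Lemma~\ref{lemgauss}, each of the events
\[
|g|>6\sqrt k,\qquad|g'|>6\sqrt k,\qquad|h_b(g)|>30\sqrt{\delta k},\qquad|h_c(g')|>30\sqrt{\delta k}
\]
has probability at most $1/36$. These six probabilities add up to less than $1/4$. We can thus fix an outcome in which~\eqref{quarter} holds and none of the six events occurs.

For this outcome, $|x|,|y|\le7\sqrt k$. Moreover, \eqref{add} gives
\[
|h_b(x)|\le|h_b(a)|+30\sqrt{\delta k}+14\sqrt{\delta k}\le44N_b(a),
\]
and in the same way $|h_c(y)|\le44N_c(a')$. Using~\eqref{cross}, together with $x\notin A_{b,c}$ and $y\notin A_{c,b}$, we find
\begin{align*}
\ip{\Phi_bx}{\Phi_cy}
&=\ip{F_b(x)-h_b(x)}{F_c(y)-h_c(y)}\\
&\le\delta|x||y|+2\sqrt\delta\,|h_b(x)||y|+2\sqrt\delta\,|x||h_c(y)|+|h_b(x)||h_c(y)|\\
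&\le\big(2\sqrt\delta\,|x|+|h_b(x)|\big)\big(2\sqrt\delta\,|y|+|h_c(y)|\big)\\
&\le58^2\,N_b(a)\,N_c(a').
\end{align*}
In view of~\eqref{quarter}, the lemma holds with $C_0=58^2$.
\end{proof}

\begin{lemma}\label{lemreg}
If $(b,c)$ is regular, then $\|\Psi_b^T\Psi_c\|_F^2\le C_1\delta^2k$.
\end{lemma}
\begin{proof}
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the nonzero singular values of $\Psi_b^T\Psi_c$. The corresponding left singular vectors $u_i$ lie in $V_b$, and the right singular vectors $u_i'$ lie in $V_c$. Fix an index $j$, and put
\[
\xi=\sum_{i\le j}g_iu_i,\qquad\xi'=\sum_{i\le j}g_iu_i',
\]
with the same independent standard normal variables $g_i$ in both sums. Each of $\xi$ and $\xi'$ is a standard Gaussian vector in a subspace of dimension $j$ to which~\eqref{good} applies. Hence
\[
\|N_b(\xi)\|_2^2,\ \|N_c(\xi')\|_2^2\le(1+\sqrt K)^2\,\delta\,j\,(k/j)^{1/4}.
\]
Lemma~\ref{lempoint} and the Cauchy--Schwarz inequality now give
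\[
j\sigma_j\le\sum_{i\le j}\sigma_i=\Ex\ip{\Phi_b\xi}{\Phi_c\xi'}\le C_0(1+\sqrt K)^2\,\delta\,j\,(k/j)^{1/4}.
\]
Thus $\sigma_j^2=O\big(\delta^2(k/j)^{1/2}\big)$. It remains to sum over $j$, using $\sum_{j\le k}(k/j)^{1/2}\le2k$.
\end{proof}

For the other pairs, a crude estimate is enough.

\begin{lemma}\label{lemall}
We have $\|\Psi_b^T\Psi_c\|_F\le\delta k$ for all $b\ne c$, and $\|\Psi_b^T\Psi_b\|_F\le2k$ for all $b$.
\end{lemma}
\begin{proof}
Let $g,g'$ be independent and put $R=\ip{F_b(g)}{F_c(g')}$. The $(i,j)$ entry of $\Phi_b^T\Phi_c$ is $\Ex[R\,g_ig'_j]$, and the variables $g_ig_j'$ are orthonormal. By Bessel's inequality,
\[
\|\Psi_b^T\Psi_c\|_F\le\|\Phi_b^T\Phi_c\|_F\le\|R\|_2.
\]
Finally, $|R|\le\delta|g||g'|$ if $b\ne c$, and $|R|\le2|g||g'|$ if $b=c$.
\end{proof}

We can now apply the trace argument of Welch~\cite{W74} to the matrices $\Psi_b$.

\begin{theorem}\label{thmgram}
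There are absolute constants $\eta_0,c_0>0$ such that the following holds for all $k\ge1$, $0<\eta\le\eta_0$ and $B\ge6^k/\eta^2$. Every positive semidefinite matrix $H$ with $\|H-G(k,B)\|_\infty\le\eta$ satisfies
\[
\rank(H)\ge c_0\,k/\eta^2.
\]
\end{theorem}
\begin{proof}
Let $m=\rank(H)$ and $\delta=4\eta$, and take the maps $F_b$ of Lemma~\ref{lemext}. Applying~\eqref{good} with $E=V_b$, we obtain
\[
\|\Psi_b\|_F=\|\Phi_b\,g_{V_b}\|_2\ge\sqrt{(1-\delta)k/2}-\sqrt{K\delta k}\ge\sqrt k/2,
\]
provided that $\eta_0$ is small enough. The $m$-by-$m$ matrix $S=\sum_b\Psi_b\Psi_b^T$ therefore has trace at least $Bk/4$. On the other hand, Lemmas~\ref{lemfew}, \ref{lemreg} and~\ref{lemall} give
\[
\|S\|_F^2=\sum_{b,c}\|\Psi_b^T\Psi_c\|_F^2\le C_1B^2\delta^2k+2048\,Be^k\delta k^2+4Bk^2.
\]
Since $\delta\le1$ and $ke^k\le6^k\le B\delta^2$, the right-hand side is at most $C_2B^2\delta^2k$, where $C_2=C_1+2052$. From $(\tr S)^2\le m\|S\|_F^2$ we conclude that $m\ge k/(16C_2\delta^2)$.
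\end{proof}

We return to distances. The next statement allows a small perturbation of the set, which will be needed in Section~\ref{secalg}.

\begin{theorem}\label{thmdist}
Let $k\ge1$, $0<\eps\le1/2$ and $X=X(k,\lceil6^k/\eps^2\rceil)$. Then $X$ has at most $100^k/\eps^2$ points. If $T$ is a map from $X$ to a Euclidean space with $T(0)=0$ and
\begin{equation}\label{pert}
|\ip{T(x)}{T(y)}-\ip xy|\le\eps/3\quad\text{for all }x,y\in X,
\end{equation}
then every $\eps$-embedding of $T(X)$ has dimension at least $c_1k/\eps^2$.
\end{theorem}
\begin{proof}
We have
\[
|U_k|\le\sum_{z\in\mathbb{Z}^k}e^{k-|z|^2/4}\le\big(e(1+2\sqrt\pi)\big)^k\le13^k,
\]
so that $|X|\le1+\frac{25}{24}\,78^k/\eps^2\le100^k/\eps^2$.

Let $f:T(X)\to\R^m$ be an $\eps$-embedding, translated so that $f(0)=0$. All points $p,p'\in T(X)$ have squared norm at most $7/6$. By~\eqref{jl} and polarization,
\begin{equation}\label{polar}
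|\ip{f(p)}{f(p')}-\ip p{p'}|\le\frac\eps2\big(|p|^2+|p'|^2+|p-p'|^2\big),
\end{equation}
which is at most $7\eps/2$. Hence $f\circ T$ changes the inner products in $X$ by at most $4\eps$. If $4\eps\le\eta_0$, we apply Theorem~\ref{thmgram} with $\eta=4\eps$.

If $4\eps>\eta_0$, it suffices to show that $m=\Omega(k)$, and the usual volume argument does so. The set $U_k$ contains $\{\pm k^{-1/2}\}^k$. By Hoeffding's inequality and a greedy choice, this cube has at least $e^{k/8}$ points at mutual distance at least $1$. Take these points in one block. Their images under $f\circ T$ have mutual squared distances at least $1/6$ and squared norms at most $7/4$. The balls of radius $1/5$ around the images are disjoint and lie in a ball of radius $8/5$. Thus $e^{k/8}\le8^m$.
\end{proof}

Taking for $T$ the identity, we obtain a hard set in closed form.

\begin{corollary}\label{cormain}
Let $0<\eps\le1/2$, $n\ge100/\eps^2$ and $k=\lfloor\log_{100}(\eps^2n)\rfloor$. The set $X(k,\lceil6^k/\eps^2\rceil)$ has at most $n$ points, and each of its $\eps$-embeddings has dimension $\Omega\big(\eps^{-2}\log(\eps^2n)\big)$. In particular, the dimension is $\Omega(\eps^{-2}\log n)$ if $\eps\ge n^{-0.49}$.
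\end{corollary}

\section{Deterministic construction in a prescribed dimension}\label{secalg}

The set $X(k,B)$ spans a space of dimension $kB$, which may exceed $d$. To compress it, we use Example~\ref{exgauss} and the following result of Engebretsen, Indyk and O'Donnell~\cite{EIO02}: given $N$ points of $\R^D$ and $0<\eps\le1/2$, an $\eps$-embedding of dimension $O(\eps^{-2}\log N)$ can be computed deterministically in time polynomial in $N$, $D$ and $1/\eps$.

\begin{lemma}\label{lemcomp}
There is an absolute constant $A\ge100$ such that, for the set $X$ of Theorem~\ref{thmdist}, a map $T$ with $T(0)=0$ that satisfies~\eqref{pert} and has target dimension at most $Ak/\eps^2$ can be computed deterministically in time polynomial in $100^k/\eps^2$.
\end{lemma}
\begin{proof}
We achieve the error $\eps/4$ in~\eqref{pert}. The remaining slack allows all coordinates to be rounded to rationals with $O(k+\log(1/\eps))$ bits.

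Suppose first that $6^k\le\eps^{-2}$, so that $B=\lceil6^k/\eps^2\rceil\le2\eps^{-4}$. Choose a prime $q$ between $16/\eps^2$ and $32/\eps^2$. Let $w_1,\dots,w_B\in\R^{2q}$ be distinct vectors from Example~\ref{exgauss}, and put $T(e_b\otimes u)=w_b\otimes u$. Inner products within a block are unchanged, and those between blocks are at most $q^{-1/2}\le\eps/4$ in absolute value. The dimension is $2qk\le64k/\eps^2$.

Suppose now that $6^k>\eps^{-2}$, so that $|X|\le600^k$. Let $T$ be the $(\eps/12)$-embedding of $X$ computed by the algorithm of~\cite{EIO02}, translated so that $T(0)=0$. Its dimension is $O(k/\eps^2)$. By polarization, as in~\eqref{polar}, it changes inner products by at most $\eps/4$.
\end{proof}

\begin{theorem}\label{thmall}
For all $n,d\ge2$ and $0<\eps\le1/2$, one can construct deterministically, in time polynomial in $n$ and $d$, a set of at most $n$ points of $\R^d$ all of whose $\eps$-embeddings have dimension at least
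\[
c_2\min\big\{d,\;n,\;\eps^{-2}\log(2+\eps^2n)\big\}.
\]
\end{theorem}
\begin{proof}
Let $\mu=\mu(n,d,\eps)$. If $\mu<4A$, any two distinct points will do. Otherwise, put $L=\min\{\eps^{-2},\mu/A\}\ge4$, and let $k$ be the largest integer with
\[
A^kL\le n\quad\text{and}\quad AkL\le d.
\]
Since $AL\le\mu\le\min\{n,d\}$, we have $k\ge1$. Apply Lemma~\ref{lemcomp} and Theorem~\ref{thmdist} with this $k$ and with $\eps'=L^{-1/2}\in[\eps,1/2]$ in place of $\eps$. We obtain in polynomial time a set of at most $n$ points of $\R^d$. Every $\eps$-embedding of this set is an $\eps'$-embedding, and so has dimension at least $c_1kL$.

It remains to check that $kL=\Omega(\mu)$. This is clear if $L=\mu/A$, so assume that $L=\eps^{-2}$. By the maximality of $k$, there are two cases. If $A(k+1)L>d$, then $kL>d/(2A)\ge\mu/(2A)$. If $A^{k+1}>\eps^2n$, then $\log(2+\eps^2n)\le3k\log A$, and hence $kL\ge\mu/(3\log A)$.
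\end{proof}

\section{Conclusion}

We have given explicit point sets on which the Johnson--Lindenstrauss lemma cannot be improved by any embedding, linear or not (Corollary~\ref{cormain}). The construction extends to all values of $n$, $d$ and $\eps$ (Theorem~\ref{thmall}), where it matches the upper bounds of~\cite{JL84,J26} up to an absolute constant. We made no attempt to optimize this constant.

Two related questions are not answered by our proof. It relies on the linear relations inside each block, so it does not improve~\eqref{alon} for an orthonormal basis. It also uses the positive semidefiniteness of $H$ in Theorem~\ref{thmgram}, starting with~\eqref{rel}. We do not know whether the same rank bound holds for arbitrary real matrices that are close to $G(k,B)$.

\end{document}
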